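\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbf{PP}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\ML}{\mathbf{ML}}
\newcommand{\poset}{\mathbb}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\restric}{{\upharpoonright}}

\begin{document}
\title{P-measures and medial limits in Silver extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silver extensions contain no P-points. Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski asked whether the Silver model contains a P-measure, the finitely additive counterpart of a P-point. We prove that it does, both for the iteration and for the side-by-side product. The measure extends asymptotic density and comes from a medial limit. In particular, medial limits can exist in the absence of P-points, with the continuum arbitrarily large.
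\end{abstract}

\section{Introduction and basic definitions}

A P-point is an ultrafilter on $\w$ which is countably complete modulo finite sets. The same requirement makes sense for finitely additive measures. The measures satisfying it are called P-measures, or measures with the additive property, and they arise in the study of extensions of asymptotic density (see \cite{BFPR}). Their existence has been examined in several models:
\begin{itemize}
\item Mekler \cite{Mekler}, building on Shelah's model without P-points, showed that consistently there are no P-measures.
\item Borodulin-Nadzieja and Sobota \cite{BS} found a P-measure in the random model.
\item Chodounsk\'y and Guzm\'an \cite{CG} proved that countable support iterations and products of Silver forcing give models without P-points.
\item Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski \cite{BCM} obtained a P-measure without P-points by adding random reals to a specially prepared model. For Silver forcing they proved two negative results. After forcing with the $\w$-product, no P-measure extends a rapid filter of the ground model. After forcing with the $\w_2$-product, no P-measure has countable Maharam type.
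\end{itemize}
The question left open in \cite{BCM} is whether the Silver model has any P-measure at all. We know of no answer in the literature. Although the partial results point the other way, the answer is positive, and the measure can even be taken universally measurable.

\begin{theorem}\label{main}
Assume CH. Let $\poset P$ be a countable support product or a countable support iteration, of any length, in which each coordinate is Silver forcing or Sacks forcing. Then $\poset P$ forces that there is a shift-invariant medial limit whose restriction to $\mathcal P(\w)$ is a P-measure extending asymptotic density. This remains true after further forcing with any measure algebra.
\end{theorem}

One step of our proof resembles an idea used by Dubey and Laguzzi \cite[Sections 2.1 and 3.1]{DL} for social welfare relations. They show that a large set contains all branches of a Silver tree of a prescribed shape. Hence a property of almost all reals can be made to hold along an entire tree. For them, large means comeager. The sets we must enter are sets of convergence, which are meager, so we work with sets of full measure and with countably many trees at once. Then a real added by $\poset P$ can be steered into any prescribed conull set of the ground model, for a suitable measure. This is exactly what is needed to keep alive the tower of averages in Mokobodzki's construction of a medial limit \cite{Meyer}.

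\vspace{3mm}

We now fix the terminology. Subsets of $\w$ are identified with their characteristic functions, and $Q:=[0,1]^\w$. Let $\mathcal M$ be the compact metrizable space of Borel probability measures on $Q$. For $\lambda\in\mathcal M$, define $b_\lambda\in Q$ by $b_\lambda(i):=\int x(i)\,d\lambda(x)$.

\begin{definition}
\leavevmode
\begin{itemize}
\item A \emph{P-measure} is a finitely additive probability measure $\mu$ on $\mathcal P(\w)$ which vanishes on finite sets and has the following property. For all $A_0\supseteq A_1\supseteq\cdots$ there is $A$ such that every $A\setminus A_k$ is finite and $\mu(A)=\inf_k\mu(A_k)$.
\item A \emph{medial limit} is a positive linear functional $m$ on $\ell^\infty$ which extends the ordinary limit and has the following property. For every $\lambda\in\mathcal M$, the function $m\restric Q$ is $\lambda$-measurable and $\int m\,d\lambda=m(b_\lambda)$.
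\end{itemize}
\end{definition}

We abbreviate:
\[
\begin{split}
\PP:=&\ \text{``There is a P-point''},\\
\PM:=&\ \text{``There is a P-measure''},\\
\ML:=&\ \text{``There is a medial limit''}.
\end{split}
\]
The two-valued P-measures are exactly the P-points, so $\PP\Rightarrow\PM$.

\emph{Sacks forcing} consists of the perfect trees $p\subseteq2^{<\w}$, ordered by inclusion. \emph{Silver forcing} consists of those $p$ for which $s^\frown i\in p\Leftrightarrow t^\frown i\in p$ whenever $s,t\in p$ have the same length. For a perfect tree $p$, let $\pi_p:2^\w\to[p]$ be the homeomorphism such that $\pi_p(t)$ takes direction $t(i)$ at its $i$-th splitting node.

For a partial function $u$ from $\w$ to $2$ with co-infinite domain, let $p*u$ be the tree whose body is $\{\pi_p(t):u\subseteq t\}$. This tree is perfect, and it is Silver if $p$ is.

\section{Measure side of Silver trees}

In this section we prepare the two ingredients of the proof. Neither involves forcing.

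\subsection{Silver cubes}

Let $S$ be a non-empty countable set, and let $\ell_S$ be the coin-tossing measure on $2^{S\times\w}$. For $e\in S\times\w$, let $\theta_e$ be the map that flips the coordinate $e$. These maps commute and preserve $\ell_S$.

\begin{definition}
A \emph{pattern} on $S$ is a partial function $u$ from $S\times\w$ to $2$ such that each column $u_\xi:=u(\xi,\cdot)$ has co-infinite domain. Its \emph{cube} is
\[
N_u:=\{t\in2^{S\times\w}:u\subseteq t\}.
\]
\end{definition}

So a cube is a product of bodies of Silver trees. The next lemma is a measure analogue of the lemma on comeager sets in \cite{DL}. For one column it is known (see \cite{BHL}), and the proof is the classical Steinhaus argument.

\begin{lemma}\label{cube}
Every Borel set $E\subseteq2^{S\times\w}$ with $\ell_S(E)>0$ contains a cube.
\end{lemma}

\begin{proof}
We first observe that if $K$ has positive measure, then so does $K\cap\theta_eK$ for all but finitely many $e$. Indeed, take a clopen $C$ with $\ell_S(K\triangle C)<\ell_S(K)/2$. If $C$ does not depend on the coordinate $e$, then
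\[
\ell_S(K\triangle\theta_eK)\le2\,\ell_S(K\triangle C)<\ell_S(K).
\]

Let $K_0\subseteq E$ be compact and of positive measure. Fix a sequence $\langle\xi_j:j\in\w\rangle$ listing each element of $S$ infinitely often. Recursively choose distinct $e_j\in\{\xi_j\}\times\w$ such that
\[
K_{j+1}:=K_j\cap\theta_{e_j}K_j
\]
has positive measure. Since the flips commute, $K_{j+1}$ is invariant under $\theta_{e_0},\dots,\theta_{e_j}$.

Hence $K:=\bigcap_jK_j$ is non-empty, compact and invariant under every $\theta_{e_j}$. Pick $t\in K$, and let $u$ be the restriction of $t$ to the complement of $\{e_j:j\in\w\}$. Then $u$ is a pattern. The points obtained from $t$ by finitely many of the flips $\theta_{e_j}$ lie in $K$ and are dense in $N_u$. Therefore $N_u\subseteq K\subseteq E$.
\end{proof}

\subsection{Towers of averages}

An \emph{average} is a finitely supported function $y:\w\to\mathbb Q\cap[0,1]$ with sum $1$. For $x\in\ell^\infty$ we write $y(x):=\sum_iy(i)x(i)$. A \emph{block sequence} is a sequence $Y=\langle y_n:n\in\w\rangle$ of averages with $\max\supp y_n<\min\supp y_{n+1}$ for all $n$. Put
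\[
C(Y):=\{x\in Q:\lim_ny_n(x)\text{ exists}\}.
\]

For block sequences $Z$ and $Y$, write $Z\le^*Y$ if all but finitely many terms of $Z$ are convex combinations of terms of $Y$. Each term of $Y$ can occur with positive coefficient in at most one term of $Z$. It follows that $\le^*$ is transitive. It also follows that if $Z\le^*Y$ and $y_n(x)\to a$, then $z_n(x)\to a$.

\begin{definition}
A \emph{medial tower} is a $\le^*$-decreasing sequence $\langle Y_\alpha:\alpha<\w_1\rangle$ of block sequences such that for each $\lambda\in\mathcal M$ there is $\alpha$ with $\lambda(C(Y_\alpha))=1$.
\end{definition}

The next lemma is Mokobodzki's construction \cite{Meyer}, arranged so that the supports are successive.

\begin{lemma}\label{exists}
Assume CH. Every block sequence $Y_0$ is the first term of a medial tower.
\end{lemma}

\begin{proof}
Enumerate $\mathcal M$ as $\{\lambda_\alpha:\alpha<\w_1\}$.

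Suppose $Y_\alpha=\langle y_n\rangle$ is given. The functions $x\mapsto y_n(x)$ form a bounded sequence in $L^2(\lambda_\alpha)$, so a subsequence converges weakly to some $g$. By Mazur's lemma, $g$ lies in the norm closure of the convex hull of every tail of the sequence. So we can choose rational convex combinations $z_k$ of the $y_n$, with successive supports, such that
\[
\int|z_k(x)-g(x)|^2\,d\lambda_\alpha(x)\le4^{-k}.
\]
Then $z_k(x)\to g(x)$ for $\lambda_\alpha$-almost all $x$. Put $Y_{\alpha+1}:=\langle z_k\rangle$.

For limit $\alpha$, fix $\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. Let $z_k$ be a term of $Y_{\alpha_k}$ which lies beyond $z_{k-1}$ and is a convex combination of terms of $Y_{\alpha_j}$ for each $j\le k$. All sufficiently late terms qualify. Then $Y_\alpha:=\langle z_k\rangle$ is $\le^*$-below every earlier member.
\end{proof}

Let $\langle Y_\alpha\rangle$ be a medial tower, with $Y_\alpha=\langle y^\alpha_n:n\in\w\rangle$. Applying the definition to point masses, we see that every $x\in Q$ belongs to some $C(Y_\alpha)$. By rescaling, for every $x\in\ell^\infty$ the limit
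\begin{equation}\label{defm}
m(x):=\lim_ny_n^\alpha(x)
\end{equation}
exists for some $\alpha$. It then exists and has the same value for all larger $\alpha$.

\begin{proposition}\label{tower}
The functional $m$ defined by \eqref{defm} is a medial limit, and $m\restric\mathcal P(\w)$ is a P-measure. If $y^0_n$ is uniform on $[2^n,2^{n+1})$ for all $n$, then $m$ is shift-invariant and extends asymptotic density.
\end{proposition}

\begin{proof}
Any countably many elements of $\ell^\infty$ are handled by a single $\alpha$. Hence $m$ is linear. It is clearly positive. It extends the ordinary limit because the supports tend to infinity.

Let $\lambda\in\mathcal M$, and choose $\alpha$ with $\lambda(C(Y_\alpha))=1$. On the Borel set $C(Y_\alpha)$, the function $m$ is a pointwise limit of continuous functions. So it is $\lambda$-measurable. By dominated convergence,
\[
y_n^\alpha(b_\lambda)=\int y_n^\alpha(x)\,d\lambda(x)\longrightarrow\int m\,d\lambda .
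\]
Thus $m(b_\lambda)=\int m\,d\lambda$.

Now let $A_0\supseteq A_1\supseteq\cdots$, and choose $\alpha$ such that all $A_k$ are in $C(Y_\alpha)$. Write $y_n$ for $y_n^\alpha$. Pick $n_0<n_1<\cdots$ such that $|y_n(A_k)-m(A_k)|\le2^{-k}$ whenever $n\ge n_k$. Put
\[
A:=\bigcup_k\ \bigcup_{n_k\le n<n_{k+1}}(A_k\cap\supp y_n).
\]
The set $A\setminus A_k$ is contained in the finite set $\bigcup_{n<n_k}\supp y_n$. Since the supports are disjoint, $y_n(A)=y_n(A_k)$ for $n_k\le n<n_{k+1}$. Hence $m(A)=\lim_ny_n(A)=\inf_km(A_k)$.

Finally, let $Y_0$ be as in the statement. If $A$ has density $d$, then $y_n^0(A)\to d$. If $x'$ is the shift of $x$, then $|y^0_n(x-x')|\le2^{1-n}\|x\|_\infty$. So $m(A)=d$ and $m(x)=m(x')$.
\end{proof}

\section{Medial towers in forcing extensions}

By Proposition \ref{tower}, it is enough to show that a medial tower of the ground model is still a medial tower in the extension. We first isolate a property of forcing notions that guarantees this. As usual, Borel sets and continuous maps of the ground model are reinterpreted in the extension through their codes.

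\subsection{A preservation theorem}

\begin{definition}
A forcing $\poset P$ has \emph{measure reading} if the following holds. For every $p\in\poset P$ and every name $\dot a$ for an element of $2^\w$, there is a Borel probability measure $\rho$ on $2^\w$ such that, for each Borel set $E$ with $\rho(E)=1$, some $q\le p$ forces $\dot a\in E$.
\end{definition}

\begin{proposition}\label{preserve}
If $\poset P$ preserves $\w_1$ and has measure reading, then every medial tower remains a medial tower after forcing with $\poset P$.
\end{proposition}

\begin{proof}
For a block sequence $Y=\langle y_n\rangle$, let $G(Y):=\{\lambda\in\mathcal M:\lambda(C(Y))=1\}$. A measure $\lambda$ is in $G(Y)$ iff
\[
\forall k\ge1\ \exists n\ \forall n'\ge n\quad
\lambda\Big(\Big\{x:\max_{n\le i,j\le n'}|y_i(x)-y_j(x)|>\tfrac1k\Big\}\Big)\le\tfrac1k .
\]
So $G(Y)$ is Borel, and its code defines the set with the same description in every extension.

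Fix a continuous surjection $h:2^\w\to\mathcal M$. It is still onto in the extension. Indeed, its range is compact and contains the dense set of finite rational combinations of point masses at finitely supported rational sequences.

Let $\langle Y_\alpha\rangle$ be a medial tower, let $p\in\poset P$, and let $\dot\lambda$ be a name for an element of $\mathcal M$. Choose a name $\dot a$ with $\Vdash h(\dot a)=\dot\lambda$, and let $\rho$ be given by measure reading. In the ground model, define $\bar\lambda\in\mathcal M$ by
\[
\bar\lambda(B):=\int h(a)(B)\,d\rho(a).
\]
There is $\alpha$ with $\bar\lambda(C(Y_\alpha))=1$. Then $h(a)(C(Y_\alpha))=1$ for $\rho$-almost all $a$. In other words, the Borel set $E:=h^{-1}[G(Y_\alpha)]$ has $\rho$-measure $1$. Some $q\le p$ forces $\dot a\in E$, and so forces $\dot\lambda(C(Y_\alpha))=1$.

By density, every measure of the extension is handled by some $\alpha$. The tower is still $\le^*$-decreasing, and its length is still $\w_1$.
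\end{proof}

\subsection{Silver, Sacks and random reals}

The only fact about our products and iterations that we need is the following form of continuous reading of names. It is proved by a standard fusion, which we give in the Appendix.

\begin{lemma}\label{reading}
Let $\poset P$ be as in Theorem \ref{main}. Then $\poset P$ preserves $\w_1$. Moreover, let $p\in\poset P$ and let $\dot a$ be a name for an element of $2^\w$. Then there are a non-empty countable set $S$ and a continuous $f:2^{S\times\w}\to2^\w$ with the following property: for every pattern $u$ on $S$, some $q_u\le p$ forces $\dot a\in f[N_u]$.
\end{lemma}

\begin{proposition}\label{has}
The forcings $\poset P$ of Theorem \ref{main} have measure reading, and so do all measure algebras.
\end{proposition}

\begin{proof}
Given $p\in\poset P$ and $\dot a$, take $S$ and $f$ from Lemma \ref{reading}. Let $\rho$ be the image of $\ell_S$ under $f$. Suppose $E$ is Borel and $\rho(E)=1$. Then $f^{-1}[E]$ has $\ell_S$-measure $1$, so by Lemma \ref{cube} it contains a cube $N_u$. The statement
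\[
\forall t\,(t\in N_u\Rightarrow f(t)\in E)
\]
is $\mathbf\Pi^1_1$, and hence also holds in the extension. Thus $q_u$ forces $\dot a\in E$.

For a measure algebra with probability measure $\nu$, put $\rho(E):=\nu([\![\dot a\in E]\!])$. If $\rho(E)=1$, then every condition forces $\dot a\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exists}, fix in the ground model a medial tower in which $y^0_n$ is uniform on $[2^n,2^{n+1})$. By Lemma \ref{reading} and Propositions \ref{preserve} and \ref{has}, it is a medial tower in the extension by $\poset P$.

Those two propositions do not use CH, and measure algebras are ccc. So they apply again inside that extension, and the tower survives any further measure algebra. In either model, Proposition \ref{tower} gives the required functional.
\end{proof}

\subsection{A model for $\PP=\blacksquare$, $\PM=\square$, $\ML=\square$}

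As in \cite{DL}, a white square marks a true statement and a black square a false one. We quote two results, both for a ground model of GCH.
\begin{itemize}
\item There are no P-points after the countable support iteration of Silver forcing of length $\w_2$. There are also none after the countable support product of $\kappa$ copies of Silver forcing, for regular $\kappa\ge\w_2$, and this product forces $2^{\aleph_0}=\kappa$ \cite{CG}.
\item After the countable support product of $\w_2$ copies of Silver forcing, no P-measure has countable Maharam type \cite{BCM}.
\end{itemize}
Theorem \ref{main} does not depend on these results. Together with them it gives the following.

\begin{corollary}\label{cor}
Assume GCH in the ground model.
\begin{enumerate}
\item The Silver model satisfies $\PM\wedge\ML\wedge\neg\PP$.
\item For every regular $\kappa\ge\w_2$, the countable support product of $\kappa$ copies of Silver forcing forces $\PM\wedge\ML\wedge\neg\PP$ and $2^{\aleph_0}=\kappa$.
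\item For $\kappa=\w_2$, this product forces that P-measures exist and that all of them have uncountable Maharam type.
\end{enumerate}
\end{corollary}

\begin{remark}
The tower was built for all Borel measures, and not only for point masses, even though P-measures were the goal. This is essential to the argument. A single new real is handled through the measure $\rho$ attached to its name.
\end{remark}

\subsection{The odd and even intervals}

For $s\in2^\w$, let $o(s)$ be the set of $i$ such that $s$ has an odd number of $1$'s in $[0,i]$. For infinite $s$, this is the union of every other interval between consecutive points of $s$, as in \cite{DL}. Colourings of these intervals are also the tool that destroys P-points in \cite{CG}. Flipping one place of $s$ replaces $o(s)$ by its complement, up to a finite set. An ultrafilter has to choose between the two sets, whereas our measure gives them equal weight.

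\begin{proposition}\label{half}
Let $\langle s_\xi:\xi<\kappa\rangle$ be the reals added by a countable support product of Silver forcing. Let $m$ be defined in the extension from a medial tower of the ground model. For every non-empty finite $F\subseteq\kappa$, the symmetric difference of the sets $o(s_\xi)$, $\xi\in F$, has $m$-measure $1/2$.
\end{proposition}

\begin{proof}
Fix a condition $p$. For $t\in2^{F\times\w}$, let $x(t)$ be the symmetric difference of the sets $o(\pi_{p(\xi)}(t(\xi,\cdot)))$, $\xi\in F$. Apply the tower to the image of $\ell_F$ under the continuous map $x$. This gives $\alpha$ such that
\[
g(t):=\lim_ny_n^\alpha(x(t))
\]
exists for almost all $t$.

Each $p(\xi)$ is a Silver tree, so flipping one place of $t$ flips exactly one place of one of the reals $\pi_{p(\xi)}(t(\xi,\cdot))$. Hence $g(\theta_et)=1-g(t)$ whenever $g(t)$ exists. Every cube is invariant under some $\theta_e$. So neither $\{g<1/2\}$ nor $\{g>1/2\}$ contains a cube, and both are null by Lemma \ref{cube}.

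By the same lemma, $\{g=1/2\}$ contains a cube $N_u$. Replace $p(\xi)$ by $p(\xi)*u_\xi$ for each $\xi\in F$. By $\mathbf\Pi^1_1$-absoluteness, the resulting condition forces the conclusion.
\end{proof}

In particular, the sets $o(s_\xi)$ are at mutual distance $1/2$. So for infinite $\kappa$ the Maharam type of $m$ is at least $\kappa$, in agreement with the result of \cite{BCM} quoted above.

\section{Concluding remarks}

P-points and medial limits are now known to be independent of each other. The Miller model has P-points, and it has no medial limits by Larson's theorem \cite{Larson} that the filter dichotomy excludes them. Corollary \ref{cor} supplies the opposite combination.
\[
\begin{array}{l|ccc}
&\PP&\PM&\ML\\ \hline
\text{CH}&\square&\square&\square\\
\text{Miller model}&\square&\square&\blacksquare\\
\text{Silver model}&\blacksquare&\square&\square
\end{array}
\]

One natural plan for obtaining a model with no P-measures and a large continuum was to use products of Silver forcing, as \cite{CG} does for P-points. Theorem \ref{main} shows that this cannot work. More generally, Proposition \ref{preserve} rules out every $\w_1$-preserving forcing with measure reading over a model of CH. A forcing for that purpose must add a real which, below some condition, avoids a conull set for each ground model measure.

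We do not know whether $\ML\wedge\neg\PM$ is consistent. Our method cannot decide this, since a medial tower always yields both objects.

\section*{Appendix: on fusion}

We prove Lemma \ref{reading}. The argument is the one of Baumgartner and Laver \cite{BL}. We write it for the iteration. For the product, replace names by ground model trees and ignore all references to $p\restric\xi$.

For trees, write $q\le_np$ if $q*s\subseteq p*s$ for all $s\in2^n$. Both forcings have the following property:
\begin{equation}\label{amal}
\text{if $s\in2^n$ and $r\le p*s$, then some $q\le_np$ satisfies $q*s=r$.}
\end{equation}
For Sacks forcing, replace the part $p*s$ of $p$ by $r$. For Silver forcing, take the union of the $2^n$ copies of $r$ obtained by varying the values at the first $n$ splitting levels of $p$.

Now let $p,q\in\poset P$ and let $F$ be a finite set of coordinates. Write $q\le_{F,n}p$ if $q\le p$ and $q\restric\xi\Vdash q(\xi)\le_np(\xi)$ for all $\xi\in F$. If $u$ is a pattern on a countable set of coordinates, let $p*u$ be the condition that has $p(\xi)*u_\xi$ at each of those coordinates and agrees with $p$ elsewhere. This applies in particular to $\sigma\in2^{F\times n}$. We use three standard facts (see \cite{BL} and \cite[Section 7]{B83} for iterations, and \cite{B85} for products).
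\begin{enumerate}
\item[(F1)] If $q\le_{F,n}p$ and $\sigma\in2^{F\times n}$, then $q*\sigma\le p*\sigma$.
\item[(F2)] The conditions $p*\sigma$, for $\sigma\in2^{F\times n}$, form a maximal antichain below $p$.
\item[(F3)] Suppose $p_{n+1}\le_{F_n,n}p_n$ for all $n$, where the finite sets $F_n$ increase and their union contains all supports of the $p_n$. Then there is $q$ with $q\le_{F_n,n}p_n$ for all $n$.
\end{enumerate}

\begin{claim}\label{step}
Let $D\subseteq\poset P$ be open dense. For all $p$, $F$ and $n$ there is $q\le_{F,n}p$ such that $q*\sigma\in D$ for every $\sigma\in2^{F\times n}$.
\end{claim}

\begin{proof}
By (F1) and the transitivity of $\le_{F,n}$, we may treat the finitely many $\sigma$ one after another. So fix $\sigma$, and pick $r\le p*\sigma$ in $D$. Let $q(\xi)$ be a name for the following tree.
\begin{itemize}
\item If $r\restric\xi$ is not in the generic filter, it is $p(\xi)$.
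\item If $r\restric\xi$ is in the generic filter and $\xi\notin F$, it is $r(\xi)$.
\item If $r\restric\xi$ is in the generic filter and $\xi\in F$, it is a tree given by \eqref{amal}, so that $q(\xi)\le_np(\xi)$ and $q(\xi)*\sigma_\xi=r(\xi)$.
\end{itemize}
Then $q$ has countable support and $q\le_{F,n}p$. By induction on $\xi$ we get $(q*\sigma)\restric\xi\le r\restric\xi$. Hence $q*\sigma\le r$, and $q*\sigma\in D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reading}]
Put $p_0:=p$. Using Claim \ref{step}, choose $p_{n+1}\le_{F_n,n}p_n$ such that $p_{n+1}*\sigma$ decides $\dot a(n)$ for every $\sigma\in2^{F_n\times n}$. By bookkeeping, arrange that the non-empty finite sets $F_n$ increase to a set $S$ containing all the supports.

Let $q$ be given by (F3). Then $q\le_{F_n,n}p_{n+1}$, so by (F1) each $q*\sigma$ with $\sigma\in2^{F_n\times n}$ decides $\dot a(n)$. For $t\in2^{S\times\w}$, let $f(t)(n)$ be the value of $\dot a(n)$ decided by $q*(t\restric(F_n\times n))$. The function $f$ is continuous.

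Let $\dot s_\xi$ name the generic real at coordinate $\xi$. Below $q$, define a name $\dot t$ for an element of $2^{S\times\w}$ by
\[
\dot t(\xi,\cdot):=\pi_{q(\xi)}^{-1}(\dot s_\xi).
\]
For every pattern $u$ on a subset of $S$, the condition $q*u$ forces $u\subseteq\dot t$. Apply this to each $\sigma\in2^{F_n\times n}$ and use (F2). We obtain that $q$ forces $\dot a(n)=f(\dot t)(n)$ for every $n$. Therefore, for each pattern $u$ on $S$, the condition $q_u:=q*u$ forces $\dot a\in f[N_u]$.

Finally, run the same fusion for a name for a function from $\w$ to $\w_1$. The resulting $q$ leaves only finitely many possibilities for each value. So $\w_1$ is preserved.
\end{proof}

\end{document}
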